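\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Hierarchical Clustering without the Distance Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tradeoff between time and space for maintaining the
closest pair of clusters under average or complete linkage, when the
distances between objects are arbitrary polynomially bounded integers that
can be recomputed on demand. For $n$ objects and space $S$, with
$n\le S\le n^2$, we give a deterministic data structure with amortized
update time $O(n^2\log^2 n/\sqrt S)$. It yields exact average linkage
(UPGMA) and complete linkage clustering in time $O(n^{5/2}\log^2 n)$ and
space $O(n)$; earlier linear-space methods take cubic time in the worst
case. We prove unconditionally that the update time is optimal up to
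logarithmic factors, even with randomization. In particular, linear time
per update requires nearly quadratic space. Our clustering time is optimal
in the same sense among algorithms that add objects one at a time, and
among algorithms that treat the linkage as a black box.
\end{abstract}

\noindent{\bf Keywords:} agglomerative clustering, closest pair, average
linkage, complete linkage, time--space tradeoff, set disjointness

\section{Introduction}

Agglomerative clustering builds a hierarchy on $n$ objects by repeatedly
merging the two closest clusters. Two of its most widely used forms are
{\em average linkage} (UPGMA) and {\em complete linkage}, which measure
two clusters by the mean and by the maximum of the distances between their
members. Both can be run in $O(n^2)$ time by storing the matrix of cluster
distances \cite{Mur83,DayEde84,Epp00}. On large inputs, such as
collections of biological sequences, this matrix may be far too large for
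a memory that holds the objects themselves with ease. In this paper we ask
how much time must be paid to do without it.

For some linkages the answer is none. Sibson's SLINK algorithm
\cite{Sib73} performs single linkage in $O(n^2)$ time and $O(n)$ space.
Eppstein \cite{Epp00} showed how to maintain the closest pair of a dynamic
set of objects, under an arbitrary distance function, in $O(n\log^2 n)$
time per update with linear space or in $O(n)$ time with quadratic space.
He asked whether linear time needs quadratic space, and Chan \cite{Cha20}
showed that for amortized time it does not. These results give fast
linear-space clustering whenever a cluster can be replaced by a single
object, such as its centroid.

Average and complete linkage have no such representatives. The distance
between two clusters depends on all pairs of their members, and Eppstein's
bound for these linkages uses quadratic space. There are two obvious ways
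to use less. We can recompute cluster distances as they are needed, so
that one nearest neighbor search from a large cluster takes quadratic
time, and the whole clustering cubic time. Or, given space $S$, we can
keep the matrix rows of the clusters with more than $n^2/S$ members, for a
total time of about $n^4/S$. Gowda et al.\ \cite{Gow26} recently proved a
tradeoff of this form for Chamfer linkage. With linear space it is again
cubic.

We know of no earlier method with a better worst case. Defays' CLINK
\cite{Def77} imitates SLINK for complete linkage, but its output depends
on the order of the objects and can differ from the true hierarchy
\cite{SchZim19}. Loewenstein et al.\ \cite{Loe08} keep the matrix on disk.
The linear-space methods of Althaus et al.\ \cite{Alt14} and of the
ParChain system \cite{Yu21} are designed for practical speed and have
$O(n^3)$ worst-case bounds; see the comparison in \cite{Yu21}. Faster
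algorithms are known for special inputs, such as planar points
\cite{KrzLev98} and sparse graphs \cite{Dhu21}.

We show that the cubic bound can be broken, and we find the correct
tradeoff for the underlying closest pair problem. For polynomially bounded
integer distances our results are as follows.

\begin{itemize}
\item With space $O(S)$, the closest pair of clusters can be maintained
under insertions, merges and deletions in amortized time
$O(n^2\log^2n/\sqrt S)$ (Theorem~\ref{pair}). Exact clustering therefore
takes time $O(n^3\log^2 n/\sqrt S)$, or $O(n^{5/2}\log^2 n)$ with linear
space (Theorem~\ref{cluster}). These bounds hold for a general class of
linkages that includes average and complete linkage.

\item For either of those two linkages, a data structure with $M$ bits of
memory needs $\Omega(n^2/\sqrt M)$ distance evaluations per update
(Theorem~\ref{lower}). So for clusters, Eppstein's question has the
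opposite answer from the one it has for objects. The same proof shows that
no exact incremental algorithm in the style of CLINK can have CLINK's time
and space bounds.

\item Even with all objects given in advance, an algorithm that handles
our whole class of linkages as black boxes needs time
$\Omega(n^3/(\sqrt M\log^3 n))$ (Theorem~\ref{static}).
\end{itemize}

We do not prove a lower bound for algorithms that both see all objects in
advance and are tailored to average or complete linkage. That question
remains open.

The main idea of the data structure is that the answer to one nearest
neighbor search, which occupies a constant number of words, gives a lower
bound on the distance to every cluster that was {\em not} the answer.
Larsen and Williams \cite{LarWil17} similarly use earlier queries as
certificates in Boolean matrix-vector multiplication. We extrapolate these
lower bounds by a fixed rule, and store a distance only when the
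extrapolation turns out to be wrong.

\section{Model of Computation}

We maintain a set of at most $n$ objects, initially empty, partitioned
into clusters. An {\em update} inserts an object as a singleton cluster,
merges any two clusters, or deletes a cluster. After each update we must
report the closest pair of clusters and its distance.

Objects are accessed only through a symmetric function $d(a,b)$, which
takes constant time to evaluate and has values in $\{0,1,\ldots,W\}$. We
do not assume the triangle inequality. We let $\lambda=\log_2(nW)$, and
measure space in words that can hold a time stamp or an integer of
$O(\lambda)$ bits.

Let $\oplus$ be either addition or maximum, and define the {\em aggregate}
of two disjoint sets of objects by
$$G(A,B)=\bigoplus_{a\in A,\ b\in B}d(a,b),$$
with value zero if either set is empty. Each cluster $A$ carries a
{\em summary} $\sigma(A)$ of $O(1)$ words. A {\em summary rule} computes
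$\sigma(A\cup B)$ from $\sigma(A)$, $\sigma(B)$ and $G(A,B)$. An
{\em aggregate linkage} is a symmetric cluster distance of the form
$$D(A,B)=f\bigl(\sigma(A),\sigma(B),G(A,B)\bigr),$$
where $f$ is defined for all nonnegative integers in its last argument and
is nondecreasing in that argument. The values of $f$ are totally ordered
and occupy $O(1)$ words. Calls to $f$, calls to the summary rule, and
comparisons take constant time. We include a cluster identifier in each
summary and let $f$ use it to break ties, so that different pairs of
clusters have different distances.

For complete linkage, $\oplus$ is maximum and $D=G$. For average linkage,
$\oplus$ is addition and $D=G/(|A|\,|B|)$. The centroid method on a
general matrix of squared dissimilarities has
$$D(A,B)={G(A,B)\over|A|\,|B|}-{I(A)\over|A|^2}-{I(B)\over|B|^2},$$
where the summary holds the sum $I(A)$ of $d$ over unordered pairs within
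$A$. Ward's method multiplies this value by $|A|\,|B|/(|A|+|B|)$. So all
four are aggregate linkages.

Fix $S$ with $n\le S\le n^2$, and let $s=\lceil n/\sqrt S\,\rceil$. A
cluster is {\em small} if it has at most $s$ objects, and {\em large}
otherwise. There are at most $\sqrt S$ large clusters. The {\em row} of a
cluster $B$ is the list of its aggregates with all other clusters. It can
be computed in time $O(|B|n)$, which for a small cluster is
$O(sn)=O(n^2/\sqrt S)$. Thus we can afford to recompute distances between
small clusters, and to store distances between large ones. The difficulty
lies in the pairs with one cluster of each kind.

\section{Replay Data Structure}\label{replay}

Suppose that at any time some of the small clusters are marked as
{\em free}; the next section will say which. We store the time at which
each became free, and regard a cluster that is freed for a second time as
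a new one. A {\em search} from a large cluster $A$ returns the free
cluster nearest to $A$, which then ceases to be free. We now describe how
to perform searches.

Call a large cluster {\em huge} if it has more than $n^2/S$ objects. There
are at most $S/n$ of these, so we can store their aggregates with all
small clusters and search from them by scanning. The entries for a new
small cluster come from its row. When a merge forms a huge cluster, we
compute the row of each part that was not yet huge, and combine the
entries of the two parts. Each object is charged $O(n)$ time for this,
once. In the rest of the description, $A$ is large but not huge.

When $A$ absorbs a small cluster we continue to call it $A$. We divide its
life into {\em windows}. The {\em core} $A_0$ is the set of its members at
the start of the window, and later members are {\em recent}. A new window
starts when $s$ searches from $A$ have been made in the current one, when
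$A$ has more than $s$ recent members, or when $A$ merges with another
large cluster.

For a free cluster $X$, let $g(X)=G(A_0,X)$. This number does not change
during the window, but we have no room to store it for every $X$. To
{\em evaluate} $X$ means to compute $g(X)$ from scratch, in time
$O(|A_0|\,|X|)$. Let $A_j$ be the cluster $A$ at the $j$th search of the
window, let $\theta_j$ be the distance found by that search, and put
$$F_j(X,y)=f\bigl(\sigma(A_j),\sigma(X),\,y\oplus G(A_j\setminus A_0,X)\bigr).$$
This is nondecreasing in $y$, and $F_j(X,g(X))=D(A_j,X)$. If $X$ is free
both before and after search $j$, then $D(A_j,X)>\theta_j$. So the
{\em threshold}
$$t_j(X)=\min\{y\in\{0,1,2,\ldots\}:F_j(X,y)>\theta_j\}$$
exists and satisfies
\begin{equation}\label{valid}
t_j(X)\le g(X).
\end{equation}

Each window is further divided into {\em epochs}. We define three numbers
for each free $X$.

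\begin{description}
\item[The record $\rho(X)$] is the largest of its thresholds so far in
this window, or zero if it has none.
\item[The base $b(X)$] is the value of its record at the start of the
current epoch, or zero if $X$ was not then free.
\item[The guess $\ell(X)$] is set to $b(X)$ when the epoch starts or $X$
becomes free. Whenever a search has $t_j(X)>\ell(X)$, the guess is raised
to $2t_j(X)-b(X)$.
\end{description}

None of these numbers is stored. Instead we keep the recent members of $A$
in order of arrival, the starting time of the epoch, and a {\em log}. For
each search in the window, the log gives its time, $\sigma(A_j)$, $|A_j|$
and $\theta_j$. To {\em replay} the log for $X$, we scan the recent
members once to obtain all the values $G(A_j\setminus A_0,X)$, and find
each threshold by binary search in the range from $0$ to $n^2W$. This
recovers $b(X)$ and $\ell(X)$ in time $O(s|X|+s\lambda)$, without touching
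the core.

By (\ref{valid}), the record and the base are at most $g(X)$. The guess
may be larger. We therefore also keep for $A$ an {\em exception list} of
at most $m=|A_0|S/n$ entries, with the following invariant:
\begin{quote}
For every free $X$, either $\ell(X)\le g(X)$, or $X$ is on the exception
list together with the value $g(X)$.
\end{quote}
The list is empty at the start of each epoch. Search $j$ has three steps.

\begin{description}
\item[Compute lower bounds.]
Discard list entries for clusters that have ceased to be free. Replay the
log for every free $X$. Let $y(X)=g(X)$ if $X$ is listed, and
$y(X)=\ell(X)$ otherwise.

\item[Find the nearest cluster.]
Visit the free clusters in increasing order of $F_j(X,y(X))$. For each,
compute $D(A_j,X)$, evaluating $X$ if it is not listed. Stop when the next
lower bound exceeds the smallest distance found.

\item[Record exceptions.]
For each evaluated $X$ other than the answer, compute its new guess, and
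list $X$ if that guess exceeds $g(X)$. Append the search to the log. If
the list now has more than $m$ entries, empty it and start a new epoch.
\end{description}

\begin{lemma}\label{correct}
A search returns the nearest free cluster and preserves the invariant. An
unlisted cluster other than the answer is evaluated if and only if the
search raises its guess.
\end{lemma}

\begin{proof}
By the invariant and monotonicity, $F_j(X,y(X))\le D(A_j,X)$. Let
$\theta_j$ be the true smallest distance. The smallest distance found is
never less than $\theta_j$, so every cluster with lower bound at most
$\theta_j$ is visited. These include the nearest cluster, and so no others
are visited. For an unlisted $X$ other than the answer, the condition
$F_j(X,\ell(X))\le\theta_j$ is equivalent to $t_j(X)>\ell(X)$, which is
the condition for raising the guess. Hence we know $g(X)$ whenever the
guess of an unlisted cluster is raised, and we list $X$ if necessary. At
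the start of an epoch each guess equals the record, and the invariant
follows from~(\ref{valid}).
\end{proof}

\begin{lemma}\label{doubling}
A free cluster is evaluated $O(\lambda)$ times in each epoch, and is added
to the exception list $O(\lambda)$ times in each window.
\end{lemma}

\begin{proof}
We omit the argument $X$. Raising the guess changes the nonnegative
integer $\ell-b$ to $2(t_j-b)>2(\ell-b)$. While $X$ is unlisted we have
$\ell\le g\le n^2W$, and once it is listed it is not evaluated again in
that epoch. By Lemma~\ref{correct}, this proves the first claim.

Suppose that search $j$ lists $X$. Then $2t_j-b>g$, and so
$$0\le g-t_j<(g-b)/2.$$
Thus the nonnegative integer $g-\rho$ was positive at the start of the
epoch and has now fallen to less than half of that value. It never
increases during the window, and $X$ is listed at most once per epoch.
This proves the second claim.
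\end{proof}

\begin{theorem}\label{search}
Suppose that each update makes $O(1)$ searches and frees $O(1)$ clusters.
Then the data structure above uses space $O(S)$ and amortized time
$O(n^2\lambda^2/\sqrt S)$ per update.
\end{theorem}

\begin{proof}
Each log has at most $s<|A|$ entries, and each exception list has at most
$|A|S/n$. These sum to $O(S)$, and a search needs $O(n)$ temporary space.
Apart from evaluations, a search takes time $O(sn\lambda)$, which is
within the stated bound. So is the time spent on huge clusters.

To bound the evaluations, consider a window during which $c$ clusters are
freed. At most $n+c$ clusters are ever free in it. Each epoch but the last
adds more than $m$ entries to the list, so by Lemma~\ref{doubling} there
are $1+O(\lambda(n+c)/m)$ epochs. The clusters that are free at the start
of an epoch are disjoint, so their evaluations in that epoch take time
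$O(\lambda|A_0|n)$. Each newly freed cluster adds $O(\lambda|A_0|s)$ in
the epoch in which it is freed. Since $|A_0|n/m=n^2/S$ and
$|A_0|\le n^2/S$, the total for the window is
$$O\Bigl({\lambda^2n^3\over S}\Bigr)
+c\cdot O\Bigl({\lambda^2n^2\over S}+\lambda|A_0|s\Bigr).$$

We charge the second term to the $c$ clusters. When a cluster is freed, at
most $\sqrt S$ windows are open and their cores are disjoint. So its total
charge is $O(\lambda^2n^2/\sqrt S+\lambda ns)$.

For the first term, we show that $Q$ updates start only $O(Q/s)$ windows.
An object passes from a small cluster to a large one only once. More than
$s$ objects do so whenever a large cluster is formed from two small ones,
and in every window that ends with too many recent members. Merges of two
large clusters are no more numerous than formations of large clusters from
small ones. Finally, $O(Q/s)$ windows end after $s$ searches. The first
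terms therefore sum to
$O(Q\lambda^2n^3/(sS))=O(Q\lambda^2n^2/\sqrt S)$.
\end{proof}

\section{Closest Pair Data Structure}

We next reduce each update to $O(1)$ searches. It does not work to store
the nearest neighbor of each large cluster, since they may all have the
same neighbor and lose it at once. Instead we let them choose distinct
neighbors in turn.

We keep the large clusters in a sequence. Each {\em owns} at most one
small cluster, and no small cluster has two owners. Between updates, the
free clusters are the small clusters with no owner. We maintain the
following property.
\begin{quote}
$(*)$ If $X$ is free, or is owned by a cluster that comes after $A$ in the
sequence, then $A$ owns a cluster $Y$ with $D(A,Y)\le D(A,X)$.
\end{quote}

A {\em table} holds $G(A,B)$ for each large $A$ and each large or owned
$B$, and a balanced search tree orders these $O(S)$ pairs by distance. The
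small clusters are also kept in Eppstein's conga line structure
\cite{Epp95,Epp00}. That structure maintains the closest pair of at most
$n$ items, under any symmetric distance function, in $O(n)$ space.
Amortized per update, it makes $O(\log^2n)$ scans, each computing the
distances from one item to some of the others, and does $O(n\log^2n)$
other work. Here a scan takes time $O(sn)$.

Ownership is changed by two procedures.

\begin{description}
\item[To append a large cluster $A$]
Put $A$ at the end of the sequence. If any cluster is free, search from
$A$ and let $A$ own the answer.

\item[To offer a small cluster $X$]
Here $X$ is neither free nor owned. Carry it along the sequence. On
reaching a cluster that owns nothing, give it the carried cluster and
stop. On reaching a cluster that is nearer to the carried cluster than to
the one it owns, exchange the two. A cluster carried past the end becomes
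free.
\end{description}

An update destroys at most two clusters and creates at most one. We first
remove from the sequence each large cluster that is destroyed or whose
owned cluster is destroyed. Then we append each surviving cluster so
removed, and offer each surviving cluster whose owner was destroyed.
Finally we append the new cluster if it is large, and offer it if it is
small.

\begin{lemma}\label{own}
Updates preserve $(*)$, and the closest pair of clusters is either a pair
of small clusters or a pair in the table.
\end{lemma}

\begin{proof}
Destroying a free cluster preserves $(*)$, as does removing a large
cluster from the sequence together with what it owns. When $A$ is
appended, its search establishes $(*)$ for $A$. For each earlier cluster,
the set of clusters that are free or owned later does not change. During
an offer, the only cluster added to this set for $A$ is the one carried
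past $A$. At that point $A$ keeps the nearer of two clusters, one of which
it owned before, so $(*)$ still holds.

For the second statement, the only other pairs consist of a large cluster
and a free one. By $(*)$, each such pair is at least as far apart as some
pair in the table.
\end{proof}

\begin{theorem}\label{pair}
For any aggregate linkage and any $S$ with $n\le S\le n^2$, we can
maintain the closest pair of clusters deterministically in space $O(S)$
and amortized time $O(n^2\lambda^2/\sqrt S)$ per update.
\end{theorem}

\begin{proof}
Correctness follows from Lemma~\ref{own}. An update makes $O(1)$ appends
and offers, so Theorem~\ref{search} applies. The conga line structure
takes amortized time $O(sn\log^2n)$.

An update adds $O(1)$ clusters to the table and removes $O(1)$, since the
clusters that only change owners in an offer stay in it. The entries for a
small cluster come from its row. The entries for a merged cluster, and the
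aggregate needed for its summary, come from its two parts: we use the
table for a large part and compute the row of a small part. The distances
needed in an offer are in the table or in the row of the offered cluster.
All of this takes time $O(sn+\sqrt S\log n)$.
\end{proof}

\section{Hierarchical Clustering Application}

The output of agglomerative clustering is its {\em dendrogram}, the tree
of merges with the distance of each. Our data structure finds the merges
in the order prescribed by the definition. It does not need the
reducibility property used by nearest neighbor chain algorithms
\cite{Mur83}, which fails for the centroid method.

\begin{theorem}\label{cluster}
For average linkage, complete linkage, or any other aggregate linkage, we
can compute the exact dendrogram of $n$ objects in time
$O(n^3\lambda^2/\sqrt S)$ and space $O(S)$, for any $S$ with
$n\le S\le n^2$. In particular, if the distances are polynomially bounded,
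we can compute it in time $O(n^{5/2}\log^2n)$ and space $O(n)$.
\end{theorem}

\begin{proof}
Insert the $n$ objects into the structure of Theorem~\ref{pair}, and merge
the reported pair $n-1$ times.
\end{proof}

\section{A Disjointness Problem}

Our lower bounds rest on a version of set disjointness, in which one set
may be summarized in a short message and may also be inspected later at a
high price. This is the model of systematic data structures
\cite{GalMil07}. As in the lower bound of Chakraborty, Kamma and Larsen
for matrix-vector products \cite{CKL18}, we hide each relevant value at a
random place in a block. Their Boolean argument extracts many bits from
each answer, whereas we have only one. We use instead an argument related
to cell sampling \cite{Lar12}, together with the following corruption
bound. (See \cite{DvoLof20} for another use of corruption in data
structure lower bounds.)

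\begin{lemma}[Razborov \cite{Raz92}]\label{razborov}
There are constants $\alpha,\beta>0$ such that the following holds for all
sufficiently large $q$. Let $\mu_i$ be the uniform distribution on pairs
of $q$-element subsets of a $(4q-1)$-element set that have exactly $i$
elements in common. Then every product $R$ of two families of subsets
satisfies $\mu_1(R)\ge\alpha\mu_0(R)-2^{-\beta q}$.
\end{lemma}

From now on $k$ is an even number, $s$ is any positive integer, and
$$u=k^2s,\qquad z=k^2/2,\qquad v=u/4.$$
Let $L$ be a set of {\em cells}, with $u/2+z\le|L|\le u$. The cells
receive {\em labels}, in a uniformly random arrangement of a fixed
multiset. One label, $r$, occurs exactly $z$ times, and $Z$ is the set of
cells with that label. Each cell has $s$ {\em slots}. One of them, chosen
uniformly and independently, holds the label, and the others are empty.
There is also a set $V$ of $v$ cells. In {\em case~$i$}, for
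$i\in\{0,1\}$, it is uniformly random subject to $|V\cap Z|=i$.

A {\em test} has two stages, which may share random bits. The first stage
sees all the slots, but not $V$, and writes a message of $M\ge1$ bits. The
second stage sees the message and $V$. It adaptively probes some slots,
and then accepts or rejects.

\begin{lemma}\label{disj}
There are constants $C,\gamma,\eta>0$ with the following property. Suppose
that $z\ge CM$, and that a test makes at most $\gamma us$ probes and
accepts with probability at least $3/5$ in case~$0$. Then it accepts with
probability at least $\eta$ in case~$1$.
\end{lemma}

\begin{proof}
Choose $0<\delta\le1/4$ with $(1-2\delta)^4\ge2^{-\beta/2}$. Let
$\gamma=\delta/96$ and $\eta=\alpha/8$, and let $C$ be sufficiently large.
Put $p=|L|-z-v$, so that $p\ge u/4=v\ge z/2$.

A cell is {\em hit} if its occupied slot is probed. Let $h_1$, $h_2$ and
$h_3$ count the cells hit in $Z\setminus V$, in $V\setminus Z$, and in the
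complement of $Z\cup V$. Call a run {\em good} if it accepts and has
$h_1\le\delta z$, $h_2\le\delta v$ and $h_3\le\delta p$.

We first show that a run in case~0 is good with probability at least
$1/2$. We use the Chernoff bound in this form: among at most $N$ trials,
each with success probability at most $\epsilon$ given the past, more than
$2\epsilon N$ succeed with probability at most $e^{-\epsilon N/3}$. Fix
the random bits and an arbitrary message, and run the second stage with
that message on a random input. At most $2\gamma u$ cells receive $s/2$ or
more probes. A probe to an unhit cell with fewer than $s/2$ earlier probes
hits it with probability at most $2/s$. So, except with probability
$e^{-2\gamma u/3}$, at most $6\gamma u$ cells are hit, and this is less
than both $\delta v$ and $\delta p$. At any time, the unhit cells outside
$V$ are equally likely to belong to $Z$. So each of the first $6\gamma u$
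cells hit lies in $Z$ with conditional probability at most
$z/(z+p-6\gamma u)\le8z/u$. Except with probability $e^{-16\gamma z}$, at
most $96\gamma z=\delta z$ of them lie in $Z$. The two failure
probabilities, summed over all $2^M$ messages, come to at most $1/10$.
Hence a run is good with probability at least $3/5-1/10=1/2$.

Next we plant a small instance of disjointness. Let $q=\lfloor z/8\rfloor$
and generate the input for case~$i$ as follows. Choose random disjoint
sets $E$, $Z'$, $V'$ of $4q-1$, $z-q$ and $v-q$ cells. Draw subsets
$(P,P')$ of $E$ from $\mu_i$, and let $Z=Z'\cup P$ and $V=V'\cup P'$.
Shuffle the labels other than $r$, and deal them first to the cells
outside $E\cup Z'$ and then to those of $E\setminus P$, in a fixed order.
Choose the occupied slots at random. By symmetry the input has the correct
distribution. Moreover, given the input and the random bits, $E$ is
uniformly distributed subject to the sizes of its intersections with
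$Z\setminus V$, $V\setminus Z$, $Z\cap V$ and the complement of $Z\cup V$.
These sizes are $(q,q,0,2q-1)$ in case~0 and $(q-1,q-1,1,2q)$ in case~1.

Let $\varphi(N,h,j)=\binom{N-h}{j}/\binom{N}{j}$, and note that
$\varphi(N,h,j)=(1-h/N)\,\varphi(N-1,h,j-1)$. Given a good run in case~0,
the probability that it hits no cell of $E$ is exactly
$$\pi(h)=\varphi(z,h_1,q)\,\varphi(v,h_2,q)\,\varphi(p,h_3,2q-1).$$
In each factor $j\le N/2$ and $h\le\delta N$, so
$\pi(h)\ge(1-2\delta)^{4q}\ge\pi_*$, where $\pi_*=2^{-\beta q/2}$. Given a
good run in case~1, the probability that it hits no cell of $E$ is at most
$$\varphi(z-1,h_1,q-1)\,\varphi(v-1,h_2,q-1)\,\varphi(p+1,h_3,2q)
\le(1-\delta)^{-2}\pi(h)\le2\pi(h).$$
Give a run the weight $w=\pi_*/\pi(h)$ if it is good and hits no cell of
$E$, and $w=0$ otherwise. Then $0\le w\le1$. Writing subscripts for the
two cases, we have
$$\mathbb{E}_0[w]\ge\pi_*/2,\qquad
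\mathbb{E}_1[w]\le2\pi_*\Pr\nolimits_1[\mbox{accept}].$$

Now fix every random choice except $(P,P')$. The message is a function of
$P$. Until it hits a cell of $E$, the second stage sees nothing that
depends on $P$ other than the message. So $w$ is a function of the message
and of $P'$. For each message and each $y\in[0,1]$, the pairs $(P,P')$
that produce this message and have $w>y$ therefore form a product of two
families. We apply Lemma~\ref{razborov}, integrate over $y$, sum over
messages, and average over the fixed choices, to obtain
$$\mathbb{E}_1[w]\ge\alpha\,\mathbb{E}_0[w]-2^{M-\beta q}.$$
For large $C$ we have $2^{M-\beta q}\le\alpha\pi_*/4$. Hence
$\Pr_1[\mbox{accept}]\ge\alpha/8$.
\end{proof}

\section{Lower Bounds}

In this section memory is measured in bits. We count only calls to the
given functions, and all other computation is free.

\subsection{Dynamic Closest Pairs}

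Here we allow unlimited memory during an update, and bound only the memory
kept between updates.

\begin{theorem}\label{lower}
There is a constant $c>0$ such that the following holds for
$1\le M\le cn^2$. Suppose that a randomized data structure keeps $M$ bits
between updates and maintains the closest pair of clusters under average
linkage, or under complete linkage, each answer being correct with
probability at least $2/3$. Then on some sequence of at most $n$ updates
it makes $\Omega(n^3/\sqrt M)$ distance evaluations in expectation. The
sequence uses only insertions and merges of the current closest pair, and
its distances are integers of size $O(n)$ that satisfy the triangle
inequality.
\end{theorem}

\begin{proof}
By running $O(1)$ copies and taking the majority answer, we may assume
that the error probability is less than $\min(\eta,1/10)$. Choose an even
$k=\Theta(\sqrt M)$ with $z\ge CM$, and let $s=\lfloor n/(5k)\rfloor$.

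We insert $ks$ objects called {\em targets}, which remain singletons. We
then build $k$ {\em groups} of $s$ {\em founders} each. After that come
$s$ rounds, in each of which every group gains one {\em control} object.
Members of the same group are at distance zero, and all other distances
will be positive. Each new member is merged with its group at once, so
every merge is of the closest pair. There are at most $5ks\le n$ updates.

A cell is a pair $(i,x)$ of a group and a target; there are $u$ cells. Its
slots are the distances from the $s$ founders of group $i$ to $x$. We
assign labels at random, giving each of $1,\ldots,s$ to $z$ cells and
$s+1$ to the remaining $u/2$ cells. For each round $r$, let $V_r$ be a
random set of $v$ cells with labels greater than $r$. Let $\tau_r(i,x)=r$
if $(i,x)\in V_r$ and $\tau_r(i,x)=0$ otherwise, with $\tau_0=0$. Let
$H=s+1$. The nonzero distances are as follows.
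\begin{center}
\begin{tabular}{l|c|c}
& average linkage & complete linkage\\ \hline
empty slot & $H$ & $1$\\
slot holding label $a$ & $H+a$ & $a$\\
control $r$ of group $i$, to $x$ & $H+\tau_{r-1}(i,x)-\tau_r(i,x)$
 & $r+1-\tau_r(i,x)$\\
two targets, or different groups & $2H$ & $H$
\end{tabular}
\end{center}

Consider a cell $(i,x)$ with label $a$, at the end of round $r$. Under
average linkage the sum over the controls telescopes, and the distance
from group $i$ to $x$ is
$$H+{a-\tau_r(i,x)\over s+r}.$$
Under complete linkage the distance is at least $r+1$ if the cell is not
in $V_r$, and is $a$ if the cell is in $V_r$ and $a\ge r$. So the closest
distance exceeds $H$ in the first case, and exceeds $r$ in the second. If
we replaced one cell of $V_r$ by a cell of label $r$, the closest distance
would instead be exactly $H$, or exactly $r$.

Suppose that some round $r$ makes at most $\gamma us/10$ evaluations in
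expectation. We form a test on the set $L$ of cells with labels at least
$r$. The shared random bits determine the cells with smaller labels, their
slots, and $V_1,\ldots,V_{r-1}$. Given these, the labels of $L$ are still
uniformly arranged, and $V_r$ is distributed as $V$ is in case~0. The
first stage runs the data structure up to the start of round $r$ and sends
its memory. The second stage runs round $r$ with $V_r=V$, simulating each
evaluation with at most one probe. It accepts if the round ends within
$\gamma us$ evaluations and the reported distance exceeds $H$ (for
complete linkage, exceeds $r$). By Markov's inequality it accepts with
probability at least $4/5$ in case~0. In case~1 it accepts only on an
error, with probability less than $\eta$. This contradicts
Lemma~\ref{disj}.

The $s$ rounds therefore make
$\Omega(us^2)=\Omega(k^2s^3)=\Omega(n^3/\sqrt M)$ evaluations in
expectation. Finally, adding $2H$ to every distance between distinct
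objects enforces the triangle inequality, and adds $2H$ to every cluster
distance.
\end{proof}

Thus Theorem~\ref{pair} is optimal up to logarithmic factors. The
dendrogram of the objects in this proof first assembles the groups, and
its next merge is at the closest distance considered above. So the lower
bound also applies to any algorithm that, like SLINK, takes objects one at
a time and has the exact dendrogram after each. With $O(n\log n)$ bits,
such an algorithm for average or complete linkage needs time
$\Omega(n^{5/2}/\sqrt{\log n})$.

\subsection{Static Clustering with a Black Box Linkage}

The proof above needs $V_r$ to be unknown until round $r$. When all
objects are given in advance, we can hide $V_r$ in the linkage instead,
behind a key that is revealed by the previous round. Similar chaining is
used in the analysis of memory-hard functions \cite{Alw17}.

\begin{theorem}\label{static}
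There is a constant $c>0$ such that the following holds for
$n\le M\le cn^2/\log^2n$. Suppose that a deterministic or Las Vegas
algorithm with $M$ bits of memory computes the dendrogram for every
aggregate linkage, using $d$, $f$ and the summary rule only by calling
them. Then on some input with $n$ objects and polynomially bounded
distances, it makes $\Omega(n^3/(\sqrt M\log^3n))$ calls in expectation.
\end{theorem}

\begin{proof}
Choose an even $k=\Theta(\sqrt M)$ with $z\ge C(M+1)$, and let
$s=\Theta(n/(k\log n))$. Use targets, founders, cells and labels as
before, but no controls. Number the slots of a cell from $0$ to $s-1$.
Slot $j$ has distance $as+j$ if it holds label $a$. All other distances
are zero, and $\oplus$ is addition. Each $V_r$ now consists of a random
cell $e_r$ of label $r$ and $v-1$ random cells of greater label. Choose
random {\em keys} $\kappa_1,\ldots,\kappa_{s+1}$ of $7\lceil\log_2n\rceil$
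bits each. The summary of a group includes a {\em ticket}, initially
$(1,\kappa_1)$.

The linkage enforces a schedule of steps. The function $f$ gives each
permitted merge the number of its step, and gives other merges the value
$+\infty$. The first step permits the founders of each group to merge
among themselves. Each of the rounds $r=1,\ldots,s$ then has two parts.

\begin{description}
\item[Contest.]
Group $i$ may merge with target $x$ if it holds the ticket $(r,\kappa_r)$,
the cell $(i,x)$ is in $V_r$, and the aggregate is less than $(r+1)s$.
Only $e_r$ can qualify. Suppose that the summary rule is called with this
ticket, a cell of $V_r$, and an aggregate $rs+j$ such that slot $j$ of the
cell holds label $r$. It then {\em releases} the next key, by giving the
merged cluster the ticket $(r+1,\kappa_{r+1})$. On other calls for a group
and a target it leaves the ticket unchanged.

\item[Broadcast.]
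Going twice around the groups in cyclic order, each group sends its ticket
to the next, one bit at a time. Each bit uses two additional objects,
marked $0$ and $1$, and two steps. In the first, the sender may merge with
the object that matches its bit. In the second, the receiver may merge
with either object, and so gets the one that remains. The receiver
collects the bits in its summary, and keeps the ticket with the larger
round number.
\end{description}

This is an aggregate linkage. It uses $O(ks\log n)$ objects, which is at
most $n$ for a suitable $s$; we pad with objects that have no permitted
merges.

Two of the cells $e_r$ share a target with probability at most
$s/k=o(1)$. Otherwise the clustering follows the whole schedule, and its
dendrogram spells out the keys $\kappa_2,\ldots,\kappa_{s+1}$. We may
assume that the expected number of calls is at most $n^3$, so that with
probability $1-o(1)$ there are at most $n^4$. Before a key is released, a
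call can learn about it only by testing a guess. So with probability
$1-o(1)$, no key is used in a call or in the output before it is released.
Call a run {\em regular} if none of these failures occurs. In a regular
run all the keys are released, in order; we regard $\kappa_1$ as released
at the start.

Fix $r$, and form a test on the cells with labels at least $r$. The shared
random bits are as before, and also determine the keys. Both stages
simulate the algorithm, treating every use of an unreleased key as a wrong
guess. The first stage runs until $\kappa_r$ is released, for which it
does not need $V_r$, and sends the memory of the algorithm. If the
algorithm halts or exceeds $n^4$ calls first, it sends an instruction to
accept. The second stage continues with $V_r=V$ for at most $\gamma us$
calls, each of which needs at most one probe. It accepts unless
$\kappa_{r+1}$ is released.

In case~0 no release is possible, and the test always accepts. By
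Lemma~\ref{disj}, it accepts with probability at least $\eta$ in case~1.
That case is the true distribution, and the simulation is faithful on
regular runs. So with probability at least $\eta-o(1)$, more than
$\gamma us$ calls are made from the release of $\kappa_r$ to that of
$\kappa_{r+1}$. Summing over $r$ gives
$\Omega(k^2s^3)=\Omega(n^3/(\sqrt M\log^3n))$ calls in expectation.
\end{proof}

\section{Remaining Questions}

The main question left open is whether a static algorithm designed for
average or complete linkage can beat the exponent $5/2$ in linear space.
By Theorems~\ref{lower} and~\ref{static}, it would have to exploit both
the particular linkage and its advance access to all the objects. A proof
that the exponent exceeds two may be hard to find. It would be a
polynomially superlinear time bound for general branching programs whose
output fits in their memory, and we know of no such bound for any explicit
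problem; see \cite{GSV26} for the Boolean case.

Our update times are amortized, and depend on the precision of the
distances through Lemma~\ref{doubling}. We do not know whether average
linkage on real numbers, with only arithmetic and comparisons, can be done
in subcubic time and linear space. Finally, we have not implemented the
replay structure, and its behavior on real data remains to be measured.

\begin{thebibliography}{99}
\small

\bibitem{Alt14} E. Althaus, A. Hildebrandt, and A. K. Hildebrandt.
A greedy algorithm for hierarchical complete linkage clustering.
{\em Algorithms for Computational Biology (AlCoB)}, 2014.

\bibitem{Alw17} J. Alwen, B. Chen, K. Pietrzak, L. Reyzin, and S. Tessaro.
Scrypt is maximally memory-hard. {\em EUROCRYPT}, 2017.

\bibitem{CKL18} D. Chakraborty, L. Kamma, and K. G. Larsen.
Tight cell probe bounds for succinct Boolean matrix-vector multiplication.
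{\em STOC}, 2018. arXiv:1711.04467.

\bibitem{Cha20} T. M. Chan.
Dynamic generalized closest pair: revisiting Eppstein's technique.
{\em Symp. on Simplicity in Algorithms}, 2020.

\bibitem{DayEde84} W. H. E. Day and H. Edelsbrunner.
Efficient algorithms for agglomerative hierarchical clustering methods.
{\em J. Classification} 1:7--24, 1984.

\bibitem{Def77} D. Defays.
An efficient algorithm for a complete link method.
{\em Computer J.} 20:364--366, 1977.

\bibitem{Dhu21} L. Dhulipala, D. Eisenstat, J. {\L}{\c a}cki, V. Mirrokni,
and J. Shi. Hierarchical agglomerative graph clustering in nearly-linear
time. {\em ICML}, 2021. arXiv:2106.05610.

\bibitem{DvoLof20} P. Dvo\v{r}\'ak and B. Loff.
Lower bounds for semi-adaptive data structures via corruption.
arXiv:2005.02238, 2020.

\bibitem{Epp95} D. Eppstein.
Dynamic Euclidean minimum spanning trees and extrema of binary functions.
{\em Discrete Comput. Geom.} 13:111--122, 1995.

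\bibitem{Epp00} D. Eppstein.
Fast hierarchical clustering and other applications of dynamic closest
pairs. {\em ACM J. Experimental Algorithmics} 5, 2000. arXiv:cs/9912014.

\bibitem{GalMil07} A. G\'al and P. B. Miltersen.
The cell probe complexity of succinct data structures.
{\em Theoret. Comput. Sci.} 379:405--417, 2007.

\bibitem{GSV26} S. Garg, J. Sundaresan, and S. Velusamy.
XOR-functions and beyond in the random query model.
arXiv:2611.04353, 2026.

\bibitem{Gow26} K. N. Gowda, W. Fletcher, M. Bateni, L. Dhulipala,
D. E. Hershkowitz, R. Jayaram, and J. {\L}{\c a}cki.
Chamfer-linkage for hierarchical agglomerative clustering.
arXiv:2602.10444, 2026.

\bibitem{KrzLev98} D. Krznaric and C. Levcopoulos.
Fast algorithms for complete linkage clustering.
{\em Discrete Comput. Geom.} 19:131--145, 1998.

\bibitem{Lar12} K. G. Larsen.
Higher cell probe lower bounds for evaluating polynomials.
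{\em FOCS}, 2012.

\bibitem{LarWil17} K. G. Larsen and R. Williams.
Faster online matrix-vector multiplication. {\em SODA}, 2017.

\bibitem{Loe08} Y. Loewenstein, E. Portugaly, M. Fromer, and M. Linial.
Efficient algorithms for accurate hierarchical clustering of huge
datasets: tackling the entire protein space.
{\em Bioinformatics} 24:i41--i49, 2008.

\bibitem{Mur83} F. Murtagh.
A survey of recent advances in hierarchical clustering algorithms.
{\em Computer J.} 26:354--359, 1983.

\bibitem{Raz92} A. A. Razborov.
On the distributional complexity of disjointness.
{\em Theoret. Comput. Sci.} 106:385--390, 1992.

\bibitem{SchZim19} E. Schubert and A. Zimek.
ELKI: a large open-source library for data analysis.
arXiv:1902.03616, 2019.

\bibitem{Sib73} R. Sibson.
SLINK: an optimally efficient algorithm for the single-link cluster
method. {\em Computer J.} 16:30--34, 1973.

\bibitem{Yu21} S. Yu, Y. Wang, Y. Gu, L. Dhulipala, and J. Shun.
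ParChain: a framework for parallel hierarchical agglomerative clustering
using nearest-neighbor chain. {\em Proc. VLDB Endowment} 15(2):285--298,
2022. arXiv:2106.04727.

\end{thebibliography}

\end{document}
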